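\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fg}{\mathfrak{F}}
\newcommand{\la}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\zt}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

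\begin{document}
\title{Dynamical reflection equation by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kulish and Mudrov that the dynamical
reflection equation algebra, over an arbitrary base, is a dynamical twist of the
ordinary one. The twisted algebra is embedded in a smash product, where a single
conjugation turns the ordinary relations into the dynamical ones. The same change
of generators identifies the dynamical trace with the quantum trace, which explains
why it produces central elements.
\end{abstract}
{\small \underline{Key words}: reflection equation, dynamical twist, smash product,
quantum trace.\\
\underline{AMS classification codes}: 17B37, 16T05, 81R50.}
\tableofcontents

\section{Introduction}
The reflection equation (RE) accompanies the Yang-Baxter equation in integrable
systems with a boundary, and it defines one of the basic quadratic algebras of
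quantum group theory, \cite{KSkl}. In the dynamical reflection equation (dRE), the
entries of the R-matrix lie in a base algebra $\Lc$, which does not commute with the
entries of the unknown matrix. An equation of this kind over an abelian base appeared
in \cite{FHS}. Kulish and Mudrov \cite{KM1} introduced the dRE algebra over an
arbitrary base in the sense of \cite{DM1}. Their main result,
\cite[Theorem 7.4]{KM1}, concerns a dynamical R-matrix obtained from a quasitriangular
Hopf algebra $\U$ by a dynamical twist $\F$. It states that the dRE algebra is then
isomorphic to the twist of the RE algebra by an explicit cocycle $\Upsilon$ made
from $\F$.

The original proof, which is the only one we know in this generality, takes up most
of Sections 5--7 of \cite{KM1}. It sets up a calculus of symmetric dynamical tensors
with the help of the Drinfeld double, constructs an anti-automorphism of that
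calculus, and establishes six antipode identities for the dynamical R-matrix. The
relations are then extracted from the commutativity of the twisted algebra over a
quasitriangular bialgebroid.

Here we prove the theorem under the same hypotheses and with the same isomorphism,
using none of these tools. The twist of a $\U$-module algebra $\A$ embeds in
$(\A\rtimes\U)\tp\Lc$. There the two matrices $\tilde S$ and $\hat K_2$ of the dRE
are conjugate to the two matrices $S$ and $K_2$ of the RE by one and the same element
$$
\Phi=\F_{(12)3}\F_{12|3}=\F_{1(23)}\F_{23}.
$$
The first factorization of $\Phi$ serves for $S$, and the second for $K_2$. Thus the
dRE comes straight from the cocycle equation, and $S$ enters only as an intertwiner.
A count of generators and relations completes the proof. As an application, we show
that the dynamical traces of \cite{KM1} are ordinary quantum traces written in new
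generators. This also gives their centrality, \cite[Theorem 8.5]{KM1}.

Several ingredients have earlier sources. For a constant twist, our embedding is the
known map behind twist invariance of smash products, see \cite{Maj,BPV} and
\cite[Section 2]{KM2}. The effect of a constant twist on defining relations is
described in \cite[Appendix A]{Mu}. Conjugation of a K-matrix by a fusion operator is
used in \cite[Appendix C]{BK} to obtain solutions of a dynamical reflection equation.
The view of a dynamical twist as a tensor structure on bimodules comes from \cite{DM1},
see also \cite{KaS}. The formulas of Lemma \ref{lem_zeta} are due to \cite{KM1} and go
back to \cite{Dr2} in the constant case; we prove them directly. Our contribution is
to carry the embedding over to the dynamical setting and to derive from it the
presentation of the whole twisted algebra. No result of \cite{KM1} is assumed.

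The plan is as follows.
\begin{itemize}
\item Section \ref{secDef} defines dynamical twists and the RE and dRE algebras.
\item Section \ref{secConj} constructs the embedding and the conjugation.
\item Section \ref{secMain} proves the isomorphism theorem.
\item Section \ref{secTr} applies it to the dynamical trace.
\end{itemize}

\noindent{\bf Notation and conventions}\\
We work over a field $k$ and keep the notation of \cite{KM1}, whose statements are
numbered as in the arXiv version. A bar marks an inverse. In particular, $\bar\gm$ is
the inverse of the antipode $\gm$, so that
$$
h^{(2)}\bar\gm(h^{(1)})=\ve(h)=\bar\gm(h^{(2)})h^{(1)}.
$$
We write $\delta(\la)=\la^{(1)}\tp\la^{[\infty]}$ for a coaction, and $\Delta^n$,
$\delta^n$ for the iterated coproduct and coaction with $n$ Hopf algebra factors.
Components of a tensor are written as $\F=\F_1\tp\F_2\tp\F_\Lc$ and
$\bar\F=\bar\F_1\tp\bar\F_2\tp\bar\F_\Lc$, with summation understood and primes
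marking a second copy. Parentheses in a subscript stand for the coproduct, and a
vertical line for the coaction on the $\Lc$-factor. For instance,
$$
\F_{(12)3}=\F_1^{(1)}\tp\F_1^{(2)}\tp\F_2\tp\F_\Lc,\qquad
\F_{12|3}=\F_1\tp\F_2\tp\delta(\F_\Lc),\qquad \F_{23}=1\tp\F .
$$
All Hopf algebra actions are denoted by $\tr$. Symbols of matrix representations are
omitted.

\section{Dynamical twists and RE algebras}
\label{secDef}
\subsection{Twisting cocycles}
Let $\U$ be a quasitriangular Hopf algebra with universal R-matrix $\Ru$. Its antipode
is invertible, \cite{Dr1}. Let $\Ha\subset\U$ be a Hopf subalgebra and $\Lc$ an
$\Ha$-base algebra. This means that $\Lc$ is a left $\Ha$-module algebra and a left
$\Ha$-comodule algebra, that the two structures form a Yetter-Drinfeld module, and
that $\la\nu=(\la^{(1)}\tr\nu)\la^{[\infty]}$ for $\la,\nu\in\Lc$. We regard $\delta$
as a map $\Lc\to\U\tp\Lc$.

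\begin{definition}
A \emph{dynamical twist} is an invertible element $\F\in\U\tp\U\tp\Lc$ that is
$\Ha$-invariant,
$$
h^{(1)}\F_1\tp h^{(2)}\F_2\tp h^{(3)}\tr\F_\Lc=\F_1h^{(1)}\tp\F_2h^{(2)}\tp\F_\Lc,
\qquad h\in\Ha,
$$
and satisfies
\begin{equation}
\label{cocycle}
\F_{(12)3}\F_{12|3}=\F_{1(23)}\F_{23},\qquad
(\ve\tp\id\tp\id)(\F)=1=(\id\tp\ve\tp\id)(\F).
\end{equation}
\end{definition}
Substituting $\la^{[\infty]}\F_\Lc=(\la^{(3)}\tr\F_\Lc)\la^{[\infty]}$ in
$\delta^2(\la)\F$ and using invariance, we obtain
\begin{equation}
\label{comm}
\delta^2(\la)\F=\F\delta^2(\la),\qquad\la\in\Lc.
\end{equation}
The $\Ha$-action is needed in our proofs only through (\ref{comm}).

\subsection{Twisted module algebras}
\label{ssTw}
For $\U$-modules $M_1,\ldots,M_n$, the algebra $\U^{\tp n}\tp\Lc$ acts on
$M_1\tp\cdots\tp M_n\tp\Lc$, with $\Lc$ acting by left multiplication. In particular,
$M\tp\Lc$ is an $\Lc$-bimodule: $\la$ acts on the left as $\delta(\la)$ and on the
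right by multiplication. It is free as a right module, so we can identify
\begin{equation}
\label{ident}
(M\tp\Lc)\tp_\Lc(M'\tp\Lc)=M\tp M'\tp\Lc,\qquad
(a\tp\la)\tp_\Lc y= a\tp\delta(\la)y .
\end{equation}

Let $\A$ be a $\U$-module algebra with multiplication $m$. Its \emph{twist} $\A_\F$ is
the bimodule $\A\tp\Lc$ with multiplication $m\circ\F$, under the identification
(\ref{ident}). Explicitly,
$$
(a\tp\la)*(b\tp\nu)=(\F_1\tr a)(\F_2\la^{(1)}\tr b)\tp\F_\Lc\la^{[\infty]}\nu .
$$
This is the product of \cite[Section 7.1]{KM1}. Its associativity follows, for
instance, from Lemma \ref{lem_emb} below. The subspace $1\tp\Lc$ is a subalgebra
isomorphic to $\Lc$, and it induces the given bimodule structure. Since $\F$ is
invertible,
\begin{equation}
\label{subprod}
(M\tp\Lc)*(M'\tp\Lc)=MM'\tp\Lc\qquad\text{for all $\U$-submodules } M,M'\subset\A .
\end{equation}

\subsection{RE and dRE algebras}
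Fix a finite dimensional $\U$-module $V$, and let $P$ be the flip on $V\tp V$. Put
$$
S:=P\Ru\in\End_\U(V\tp V),\qquad
\tilde S:=P\bar\F_{21}\Ru\F=\bar\F S\F\in\End(V\tp V)\tp\Lc .
$$
Let $K=\|K^i_j\|\in\End(V)\tp k\langle K^i_j\rangle$ be a matrix of free generators,
and put $K_2:=1\tp K$. The free algebra $k\langle K^i_j\rangle$ is a $\U$-module
algebra under $h\tr K=\gm(h^{(1)})Kh^{(2)}$. Let $\Fg(K)$ be its twist by the unit
tensor, that is, the smash product $k\langle K^i_j\rangle\rtimes\Lc$ with the rule
$\la K=\gm(\la^{(1)})K\la^{(2)}\la^{[\infty]}$.

\begin{definition}
The \emph{RE algebra} $\K$ and the \emph{dRE algebra} $\tilde\K$ are the quotients of
$k\langle K^i_j\rangle$ and $\Fg(K)$, respectively, by the relations
$$
SK_2SK_2=K_2SK_2S\qquad\text{and}\qquad
\tilde SK_2\tilde SK_2=K_2\tilde SK_2\tilde S .
$$
\end{definition}

\section{Conjugation by the twist}
\label{secConj}
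The computations in this section apply linear maps to the cocycle equation. It is
convenient to have that equation in the two equivalent forms
\begin{align}
\F_{23}\bar\F_{12|3}&=\bar\F_{1(23)}\F_{(12)3},\label{c1}\\
\F_{12|3}\bar\F_{23}&=\bar\F_{(12)3}\F_{1(23)}.\label{c2}
\end{align}

\subsection{The gauge element}
The cocycle $\Upsilon$ of \cite{KM1} is made from the elements
$$
\zt:=\bar\F_2\bar\gm(\bar\F_1)\tp\bar\F_\Lc\in\U\tp\Lc,\qquad
\xi:=\F\zt_{1|2}\in\U\tp\U\tp\Lc .
$$
\begin{lemma}
\label{lem_zeta}
The element $\zt$ commutes with $\delta(\Lc)$ and has the inverse
$\eta:=\delta(\F_\Lc)\bigl(\bar\gm(\F_2)\F_1\tp1\bigr)$. Hence $\xi$ is invertible and
commutes with $\delta^2(\Lc)$. Moreover,
\begin{equation}
\label{xi}
\xi=\bar\F_2^{(1)}\bar\gm(\bar\F_1)\tp\bar\F_2^{(2)}\tp\bar\F_\Lc .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{comm}),
$$
\delta(\la)\zt
=\la^{(3)}\bar\F_2\,\bar\gm(\la^{(2)}\bar\F_1)\la^{(1)}\tp\la^{[\infty]}\bar\F_\Lc
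=\bar\F_2\la^{(3)}\,\bar\gm(\bar\F_1\la^{(2)})\la^{(1)}\tp\bar\F_\Lc\la^{[\infty]}
=\zt\delta(\la).
$$

Apply $x\tp y\tp z\tp\la\mapsto y\bar\gm(x)\tp z\tp\la$ to (\ref{c1}). The left side
becomes $\F\zt_{1|2}$. On the right side $\F$ drops out, because
$\F_1^{(2)}\bar\gm(\F_1^{(1)})=\ve(\F_1)$. This gives (\ref{xi}).

Apply $x\tp y\tp z\tp\la\mapsto z\bar\gm(y)x\tp\la$ to (\ref{c2}). The left side
becomes $\delta(\F_\Lc)\zt\bigl(\bar\gm(\F_2)\F_1\tp1\bigr)=\zt\eta$. The right side
becomes
$$
\bar\F_2\,\F_2^{(2)}\bar\gm(\F_2^{(1)})\,\bar\gm(\bar\F_1^{(2)})\bar\F_1^{(1)}\,\F_1
\tp\bar\F_\Lc\F_\Lc=1 .
$$

Finally, apply $x\tp y\tp\la\mapsto\delta(\la)\bigl(\bar\gm(y)x\tp1\bigr)$ to
(\ref{xi}). Since $\la^{(2)}\bar\gm(\la^{(1)})\tp\la^{[\infty]}=1\tp\la$, the left
side $\F\zt_{1|2}$ becomes $\eta\zt$. The right side becomes $1$, because
$\bar\gm(\bar\F_2^{(2)})\bar\F_2^{(1)}=\ve(\bar\F_2)$.
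\end{proof}

\subsection{Embedding in a smash product}
Let $\A$ be a $\U$-module algebra. In the smash product $\A\rtimes\U$ we have
$ha=(h^{(1)}\tr a)h^{(2)}$. Put $\B:=(\A\rtimes\U)\tp\Lc$. This is the ordinary tensor
product of algebras, and it contains $\U\tp\Lc$.

\begin{lemma}
\label{lem_emb}
The map
$$
j\colon\A_\F\to\B,\qquad
j(a\tp\la):=\bigl((\F_1\tr a)\F_2\tp\F_\Lc\bigr)\delta(\la),
$$
is an injective algebra homomorphism, and it restricts to $\delta$ on $\Lc$.
\end{lemma}
\begin{proof}
The normalization in (\ref{cocycle}) shows that $j(1\tp\la)=\delta(\la)$ and that
$ah\tp\la\mapsto\ve(h)a\tp\la$ is a left inverse of $j$. By (\ref{comm}),
$$
\delta(\la)j(b\tp1)=(\la^{(1)}\F_1\tr b)\la^{(2)}\F_2\tp\la^{[\infty]}\F_\Lc
=j(\la^{(1)}\tr b\tp\la^{[\infty]}).
$$
So $j$ is a bimodule map, and it suffices to check multiplicativity on $a\tp1$ and
$b\tp1$. The map $x\tp y\tp z\tp\la\mapsto(x\tr a)(y\tr b)z\tp\la$ sends
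$\F_{(12)3}\F_{12|3}$ to $j\bigl((a\tp1)*(b\tp1)\bigr)$, and it sends
$\F_{1(23)}\F_{23}$ to $j(a\tp1)j(b\tp1)$. These are equal by (\ref{cocycle}).
\end{proof}

\subsection{Equivariant matrices}
Let $M$ be a finite dimensional $\U$-module. A matrix $X\in\End(M)\tp\A$ is called
\emph{equivariant} if $h\tr X=\gm(h^{(1)})Xh^{(2)}$ for all $h\in\U$, where $\tr$ acts
on the entries. Equivalently,
\begin{equation}
\label{equiv}
h^{(1)}(h^{(2)}\tr X)=Xh,\qquad h\in\U .
\end{equation}
This in turn says that $X$ commutes with $\Delta(\U)$ in $\End(M)\tp(\A\rtimes\U)$.
Hence equivariant matrices form an algebra containing $\End_\U(M)$, and $X_2=1\tp X$
is equivariant on $M\tp M$ whenever $X$ is equivariant on $M$.

To an equivariant matrix $X$ we assign the matrix
\begin{equation}
\label{hat}
\hat X:=\gm(\xi_1)X\xi_2\tp\xi_\Lc=\bar\F_1(\bar\F_2\tr X)\tp\bar\F_\Lc
\ \in\ \End(M)\tp\A_\F .
\end{equation}
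The two expressions agree by (\ref{xi}). We apply $j$ to matrices entrywise.

\begin{propn}
\label{prop_conj}
In $\End(M)\tp\B$ one has $j(\hat X)=\bar\F X\F$. Here the three factors of $\F$ are
placed in $\End(M)$, in $\U\subset\A\rtimes\U$, and in $\Lc$.
\end{propn}
\begin{proof}
Apply $x\tp y\tp z\tp\la\mapsto x(y\tr X)z\tp\la$ to (\ref{c1}), with $x$ taken in
$\End(M)$ and $z$ in $\A\rtimes\U$. The left side becomes $j(\hat X)$. By the smash
product rule, the right side becomes
$\bar\F\cdot\bigl(\F_1^{(1)}(\F_1^{(2)}\tr X)\F_2\tp\F_\Lc\bigr)$. This is
$\bar\F X\F$, by (\ref{equiv}).
\end{proof}

The next statement is the main step.
\begin{propn}
\label{prop_rel}
Let $K\in\End(V)\tp\A$ be equivariant, let $p$ be a polynomial in two non-commuting
variables, and put $Z:=p(S,K_2)$. Then $Z$ is equivariant, and
$$
p(\tilde S,\hat K_2)=\bar\F\hat Z\F\qquad\text{in }\ \End(V\tp V)\tp\A_\F,
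$$
where $\hat K_2=1\tp\hat K$ and $\F$ is regarded as an element of $\End(V\tp V)\tp\Lc$.
\end{propn}
\begin{proof}
The matrices $S$ and $K_2$ are equivariant, hence so is $Z$. Consider the element
$\Phi=\F_{(12)3}\F_{12|3}=\F_{1(23)}\F_{23}$ of $\End(V)\tp\End(V)\tp\B$. The
intertwiner $S$ commutes with $\F_{(12)3}$, and $K_2$ commutes with $\F_{1(23)}$ by
equivariance. Lemma \ref{lem_emb} and Proposition \ref{prop_conj} therefore give
$$
j(\tilde S)=\bar\F_{12|3}S\F_{12|3}=\bar\Phi S\Phi,\qquad
j(\hat K_2)=\bar\F_{23}K_2\F_{23}=\bar\Phi K_2\Phi .
$$
Hence $j\bigl(p(\tilde S,\hat K_2)\bigr)=\bar\Phi Z\Phi$. On the other hand,
Proposition \ref{prop_conj} for $M=V\tp V$ gives
$$
j(\bar\F\hat Z\F)=\bar\F_{12|3}\bigl(\bar\F_{(12)3}Z\F_{(12)3}\bigr)\F_{12|3}
=\bar\Phi Z\Phi .
$$
It remains to use the injectivity of $j$.
\end{proof}

\section{The dRE algebra as a twist}
\label{secMain}
\subsection{The cocycle $\Upsilon$}
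The statement of the theorem involves the twisted tensor square $\W$ of $\U$,
\cite{RS}. This Hopf algebra is $\U\tp\U$ with the coproduct
$$
\Delta_\W(x\tp y)=\bar\Ru_{23}\bigl(x^{(1)}\tp y^{(1)}\tp x^{(2)}\tp y^{(2)}\bigr)\Ru_{23}.
$$
The map $\Delta\colon\U\to\W$ is a Hopf algebra homomorphism. The RE algebra $\K$ is a
$\W$-module algebra, \cite{DM2}, with the action
\begin{equation}
\label{Waction}
(x\tp y)\tr K=\gm(x)Ky
\end{equation}
on the generators. Its restriction along $\Delta$ is the $\U$-action of Section
\ref{secDef}. Define
\begin{equation}
\label{Upsilon}
\Upsilon:=(\Delta_\W\tp\id)(\bar\xi)\;\F_{(12)(34)}\;\xi_{12|34}\,\xi_{34}
\ \in\ \W\tp\W\tp\Lc .
\end{equation}
This is the cocycle of \cite[Section 7.3]{KM1}. There it is obtained from
$\F_{(12)(34)}$ by two gauge transformations, by $\F$ and then by $\zt_{1|2}$, which
compose to the gauge transformation by $\xi$.\footnote{We follow the gauge rule of
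\cite[Section 6.2]{KM1}. In the expanded formula for the first transformation in
\cite[Section 7.3]{KM1}, the factor $\F_{(13)(24)}$ should carry a bar.}

Let $\K_\Upsilon$ be the bimodule $\K\tp\Lc$ with multiplication $m\circ\Upsilon$. The
algebras $\K_\F$ and $\K_\Upsilon$ are called $\tilde\K'$ and $\tilde\K''$ in
\cite{KM1}.

\subsection{The isomorphism}
\begin{thm}[Kulish--Mudrov]
\label{thm_main}
There are algebra isomorphisms
$$
\tilde\K\to\K_\F,\quad K\mapsto\hat K,
\qquad\text{and}\qquad
\tilde\K\to\K_\Upsilon,\quad K\mapsto K\tp1,
$$
both identical on $\Lc$.
\end{thm}
\begin{proof}
Put $\A:=k\langle K^i_j\rangle=\bigoplus_{n\geq0}E^{\tp n}$, where $E$ is the span of
the $K^i_j$.

\emph{Generators.} The algebra $\A_\F$ is graded by the bimodules $E^{\tp n}\tp\Lc$.
Its multiplication
$$
(E^{\tp n}\tp\Lc)\tp_\Lc(E\tp\Lc)\to E^{\tp(n+1)}\tp\Lc
$$
is the action of $\F$, so it is bijective. Hence $\A_\F$ is the tensor algebra over
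$\Lc$ of the bimodule $E\tp\Lc$. This bimodule does not depend on the twist, so
$\Fg(K)$ is the tensor algebra of the same bimodule.

Formula (\ref{Waction}) makes $E\tp\Lc$ a module over $\U\tp\U\tp\Lc$, and the left
action of $\Lc$ is that of $\delta^2(\Lc)$. By Lemma \ref{lem_zeta}, $\xi$ acts as a
bimodule automorphism, and it takes $K\tp1$ to $\hat K$. It therefore extends to an
algebra isomorphism $\psi\colon\Fg(K)\to\A_\F$ that is identical on $\Lc$ and has
$\psi(K)=\hat K$.

\emph{Relations.} Let $N\subset\A$ be the span of the entries of
$Z:=SK_2SK_2-K_2SK_2S$, so that $\K=\A/\A N\A$. It is a $\U$-submodule, because $Z$ is
equivariant. By Proposition \ref{prop_rel}, $\psi$ maps the ideal of dRE relations onto
the ideal generated by the entries of $\bar\F\hat Z\F$. Since $\F$ is an invertible
matrix over $\Lc$, this ideal is also generated by the entries of $\hat Z$.

Those entries lie in $N\tp\Lc$. They span it as a right $\Lc$-module, because
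(\ref{hat}) gives
$$
\bigl(\gm(\bar\xi_1)\hat Z\bar\xi_2\bigr)*\bar\xi_\Lc
=\gm(\xi_1\bar\xi_1)Z\xi_2\bar\xi_2\tp\xi_\Lc\bar\xi_\Lc=Z\tp1 .
$$
By (\ref{subprod}), the ideal is $\A_\F*(N\tp\Lc)*\A_\F=\A N\A\tp\Lc$. Thus $\psi$
descends to an isomorphism $\tilde\K\to\K_\F$.

\emph{Gauge.} By Lemma \ref{lem_zeta}, $\xi\in\W\tp\Lc$ acts on $\K\tp\Lc$ as a
bimodule automorphism. It fixes $1\tp\Lc$ pointwise, since
$(\ve\tp\ve\tp\id)(\xi)=1$. Under (\ref{ident}), the map $\xi\tp_\Lc\xi$ is the action
of $\xi_{12|34}\xi_{34}$, while $\F_{(12)(34)}\in\W\tp\W\tp\Lc$ acts as $\F$. As $m$
is $\W$-linear, (\ref{Upsilon}) gives
$$
\xi\circ(m\circ\Upsilon)=m\circ(\Delta_\W\tp\id)(\xi)\Upsilon
=(m\circ\F)\circ(\xi\tp_\Lc\xi).
$$
So $\xi$ is an algebra isomorphism $\K_\Upsilon\to\K_\F$, and it sends $K\tp1$ to
$\hat K$. The composite $\bar\xi\circ\psi$ is the second isomorphism of the theorem.
\end{proof}

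\begin{remark}
\label{rem_gen}
The proof of $\tilde\K\simeq\K_\F$ applies without change to any Hopf algebra $\U$
with invertible antipode, any left $\U$-comodule algebra $\Lc$, and any invertible
$\F$ satisfying (\ref{cocycle}) and (\ref{comm}). The matrix $S$ may be any element of
$\End_\U(V\tp V)$, with $\tilde S=\bar\F S\F$. The RE may be replaced by any relation
$p(S,K_2)=0$, homogeneous or not.
\end{remark}

\begin{remark}
Both isomorphisms are $\Ha$-equivariant. Indeed, by the Yetter-Drinfeld condition,
$\Lc\rtimes\Ha$ is a comodule algebra under $\la h\mapsto\delta(\la)\Delta(h)$. A
tensor in $\U^{\tp n}\tp\Lc$ is $\Ha$-invariant exactly when it commutes with
$\delta^n(\Ha)$. Lemma \ref{lem_zeta}, applied to $\Lc\rtimes\Ha$ in place of $\Lc$,
shows that $\zt$ and $\xi$ are $\Ha$-invariant, and hence so is $\Upsilon$. All three
algebras in the theorem are then $\Ha$-module algebras, and the two maps are
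equivariant on the generators.
\end{remark}

\section{Dynamical trace as a quantum trace}
\label{secTr}
Put $\mu:=\Ru_1\gm(\Ru_2)$. This element satisfies $\mu\gm(h)=\bar\gm(h)\mu$ for all
$h\in\U$, \cite{Dr1}. The \emph{dynamical trace} of \cite{KM1} is
$$
\Tr_d(Y):=\Tr(\mu\vt Y\zt),\qquad\text{where}\quad\vt:=\gm(\F_1)\F_2\tp\F_\Lc .
$$
Here $Y$ is a matrix on $V$ with entries in an algebra containing $\Lc$.

\begin{propn}
\label{prop_tr}
If $X\in\End(V)\tp\A$ is equivariant, then $\Tr_d(\hat X)=\Tr(\mu X)\tp1$ in $\A_\F$.
\end{propn}
\begin{proof}
For $u\in\U\tp\U\tp\Lc$ write $X^u:=\gm(u_1)Xu_2\tp u_\Lc$, so that $\hat X=X^\xi$.
We have $\la*X^u=X^{\delta^2(\la)u}$ and $\gm(x)X^u=X^{u(x\tp1\tp1)}$. Hence
$\vt\hat X=X^u$ with
$$
u=\delta^2(\vt_\Lc)\,\xi\,\bigl(\bar\gm(\vt_1)\tp1\tp1\bigr)=\xi\,\eta_{1|2}=\F,
$$
by Lemma \ref{lem_zeta}. Moving numerical matrices cyclically under the trace, we find
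\begin{align*}
\Tr_d(\hat X)
&=\Tr\bigl(\mu\gm(\F_1)X\F_2\bar\F_2\bar\gm(\bar\F_1)\bigr)\tp\F_\Lc\bar\F_\Lc\\
&=\Tr\bigl(\F_2\bar\F_2\,\bar\gm(\F_1\bar\F_1)\,\mu X\bigr)\tp\F_\Lc\bar\F_\Lc
=\Tr(\mu X)\tp1.\qedhere
\end{align*}
\end{proof}

\begin{thm}
For every $n\geq1$, the isomorphism $\tilde\K\to\K_\F$ takes $\Tr_d(K^n)$ to
$\Tr(\mu K^n)\tp1$. In particular, $\Tr_d(K^n)$ is central in $\tilde\K$.
\end{thm}
\begin{proof}
By Proposition \ref{prop_conj}, the map $X\mapsto\hat X$ is multiplicative. The first
claim thus follows from Proposition \ref{prop_tr} with $X=K^n$.

It is well known that $z:=\Tr(\mu X)$ is $\U$-invariant and central in $\K$. We recall
the argument. Invariance follows from
$h\tr z=\Tr\bigl(h^{(2)}\bar\gm(h^{(1)})\mu X\bigr)=\ve(h)z$. The RE can be written as
$(\bar SK_2S)K_2=K_2(SK_2\bar S)$, and iterating it gives
\begin{equation}
\label{power}
\bar\Ru X_1\Ru\,K_2=K_2\,\Ru_{21}X_1\bar\Ru_{21},
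\end{equation}
where $X_1=X\tp1$. Both $Q=\Ru$ and $Q=\bar\Ru_{21}$ satisfy
$\bar Q=(\gm\tp\id)(Q)$ and $(\Delta\tp\id)(Q)=Q_{13}Q_{23}$. So the trace over the
first factor is
$$
\Tr_1\bigl((\mu\tp1)\bar QX_1Q\bigr)
=\Tr\bigl(Q_1\bar\gm(Q_{1'})\mu X\bigr)\,Q_{2'}Q_2=z\cdot\id_V .
$$
Applying this to (\ref{power}) yields $zK=Kz$.

Finally, $z$ is invariant and $\F$ is normalized, so
$$
(z\tp1)*(a\tp\la)=za\tp\la=az\tp\la=(a\tp\la)*(z\tp1)
$$
for all $a\in\K$ and $\la\in\Lc$. Thus $z\tp1$ is central in $\K_\F$.
\end{proof}

\begin{thebibliography}{KSkl}
\bibitem[BK]{BK} E. Bodish and A. Kalmykov, \emph{Orthogonal Howe duality and
dynamical (split) symmetric pairs}, arXiv:2405.08126.

\bibitem[BPV]{BPV} D. Bulacu, F. Panaite, and F. Van Oystaeyen, \emph{Quasi-Hopf
algebra actions and smash products}, Comm. Algebra {\bf 28} (2000), 631--651.

\bibitem[DM1]{DM1} J. Donin and A. Mudrov, \emph{Dynamical Yang-Baxter equation and
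quantum vector bundles}, Comm. Math. Phys. {\bf 254} (2005), 719--760;
arXiv:math/0306028.

\bibitem[DM2]{DM2} J. Donin and A. Mudrov, \emph{Reflection equation, twist, and
equivariant quantization}, Israel J. Math. {\bf 136} (2003), 11--28;
arXiv:math/0204295.

\bibitem[Dr1]{Dr1} V. G. Drinfeld, \emph{On almost cocommutative Hopf algebras},
Leningrad Math. J. {\bf 1} (1990), 321--342.

\bibitem[Dr2]{Dr2} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J.
{\bf 1} (1990), 1419--1457.

\bibitem[FHS]{FHS} H. Fan, B.-Y. Hou, and K.-J. Shi, \emph{Representation of the
boundary elliptic quantum group $BE_{\tau,\eta}(sl_2)$ and the Bethe ansatz},
Nucl. Phys. B {\bf 496} (1997), 551--570.

\bibitem[KaS]{KaS} A. Kalmykov and P. Safronov, \emph{A categorical approach to
dynamical quantum groups}, arXiv:2008.09081.

\bibitem[KM1]{KM1} P. P. Kulish and A. I. Mudrov, \emph{Dynamical reflection
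equation}, arXiv:math/0405556.

\bibitem[KM2]{KM2} P. P. Kulish and A. I. Mudrov, \emph{Twisting adjoint module
algebras}, arXiv:1011.4758.

\bibitem[KSkl]{KSkl} P. P. Kulish and E. K. Sklyanin, \emph{Algebraic structures
related to reflection equations}, J. Phys. A {\bf 25} (1992), 5963--5975.

\bibitem[Maj]{Maj} S. Majid, \emph{Quasi-$*$ structure on $q$-Poincar\'e algebras},
J. Geom. Phys. {\bf 22} (1997), 14--58.

\bibitem[Mu]{Mu} A. Mudrov, \emph{On quantization of Semenov-Tian-Shansky Poisson
bracket on simple algebraic groups}, arXiv:math/0412360.

\bibitem[RS]{RS} N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, \emph{Quantum
R-matrices and factorization problems}, J. Geom. Phys. {\bf 5} (1988), 533--550.
\end{thebibliography}
\end{document}
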